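\documentclass[reqno,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Pen}{\mathcal{P}}
\newcommand{\Base}{\mathcal{B}_\tau}
\newcommand{\tv}{\mathrm{v}}
\newcommand{\tw}{\mathrm{w}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\da}{\mathbf{d}_{\mathfrak{a}}}
\newcommand{\Cartan}{\boldsymbol{\mu}}
\newcommand{\bvis}{\partial_{\mathrm{vis}}}
\newcommand{\Tangle}{\angle_{\mathrm{Tits}}}
\DeclareMathOperator{\Hess}{Hess}
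\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Thick}{Th}

\title[The fibration theorem for nearly geodesic immersions]{A short proof of the fibration theorem for nearly geodesic immersions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Davalo showed that a complete and uniformly nearly geodesic immersion into a symmetric space of non-compact type determines an open subset of a flag manifold which fibers over the source, the fibers being the bases of the tangent pencils. We give a short self-contained proof. It follows the sign of the derivative of Busemann functions along geodesics, and uses neither the second fundamental form nor convexity. The fibration itself is obtained without the uniformity assumption. We also recover the Anosov property of nearly Fuchsian representations and the description of their domains by metric thickenings, the latter without the higher rank Morse lemma.
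\end{abstract}

\maketitle
\tableofcontents

\section{Introduction.}

Let $S$ be a complete surface in $\mathbb{H}^3$ whose principal curvatures stay in a compact subinterval of $(-1,1)$. Such a surface bends less than the horospheres tangent to it. By work of Epstein \cite{Ep84,Ep86}, it is properly embedded, and the endpoints of its normal geodesics fill an open subset of $\partial\mathbb{H}^3$ which is a double cover of $S$. When $S$ is invariant under a closed surface group acting cocompactly, this open set is the domain of discontinuity of a quasi-Fuchsian group.

\medskip

In higher rank, Guichard and Wienhard \cite{GW} and Kapovich, Leeb and Porti \cite{KLP18} constructed cocompact domains of discontinuity in flag manifolds for Anosov representations. Alessandrini, Maloni, Tholozan and Wienhard \cite{AMTW} proved that the quotients are fiber bundles for representations coming from uniform lattices in rank one groups. Independently, Davalo \cite{Dav} extended Epstein's picture to all symmetric spaces of non-compact type, which gives fibrations with explicit fibers. The purpose of this paper is to simplify the proof of Davalo's theorem.

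\subsection{The fibration theorem.}

Let $\X$ be the symmetric space of a semi-simple Lie group $G$ of non-compact type. A unit vector $\tau$ in the model Weyl chamber determines a flag manifold $\F_\tau$ in the visual boundary $\bvis\X$, and an opposite flag manifold $\F_{\iota(\tau)}$. Let $M$ be a connected manifold and $u:M\to\X$ a smooth immersion. We always give $M$ the induced metric, and call $u$ \emph{complete} if this metric is complete. For $a\in\bvis\X$ we write $b_a$ for the Busemann function of $a$, and we set:
$$f_a=b_a\circ u:M\to\R.$$

\begin{defn}[{\cite[Definitions 5.1 and 5.9]{Dav}}]
\label{defn:ng}
The immersion $u$ is \emph{$\tau$-nearly geodesic} if for every $a\in\F_\tau\cup\F_{\iota(\tau)}$ and every unit vector $\tv\in TM$:
$$\dd f_a(\tv)=0\ \Longrightarrow\ \Hess f_a(\tv,\tv)>0.$$
It is \emph{uniformly} $\tau$-nearly geodesic if in addition there is $\epsilon>0$ such that these Hessians are at least $\epsilon$ whenever $a\in\F_\tau$.
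\end{defn}

Let $\Omega^\tau_u$ be the set of $a\in\F_\tau$ for which $f_a$ is proper and bounded from below. For $x\in M$, the subspace $\Pen_x=\dd u(T_xM)$ is called the tangent \emph{pencil}. Its \emph{base} $\Base(\Pen_x)$ is the set of points of $\F_\tau$ that are endpoints of geodesic rays leaving $u(x)$ orthogonally to $\Pen_x$. The following is the main theorem of \cite{Dav}, where it appears as Theorems 1.5 and 7.3.\footnote{Statement numbers and comments on \cite{Dav} refer to the arXiv version of March 2023.}

\begin{thm}[Theorem \ref{thm:main}]
\label{thm:mainIntro}
If $u:M\to\X$ is complete and uniformly $\tau$-nearly geodesic, then $\Omega^\tau_u$ is open, and for $a\in\Omega_u^\tau$ the function $f_a$ is minimal at a single point $\pi_u(a)$. The map $\pi_u:\Omega^\tau_u\to M$ is a smooth fiber bundle. For every $x\in M$ the pencil $\Pen_x$ is $\tau$-regular and $\pi_u^{-1}(x)=\Base(\Pen_x)$.
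\end{thm}

The definition of $\tau$-regularity is recalled in Section \ref{sec:background}. As in \cite{Dav}, the domain may be empty.

\subsection{Comparison with the original proof.}

The proof in \cite{Dav}, which is the only one we know of, first rewrites the hypothesis in terms of the second fundamental form (Proposition 5.2). It deduces that the pencils are regular (Proposition 5.7), and turns regularity into transversality by a computation with Lie brackets (Lemma 6.7). Critical points are then controlled by showing that $\exp(\lambda f_a)$ is strictly convex for large $\lambda$ (Lemma 5.11), which requires uniformity.

\medskip

We construct the fibration from two observations instead.
\begin{itemize}
\item[(i)] Along a geodesic of $M$, the derivative of $f_a$ can only cross zero upwards. Hence $f_a$ has at most one critical point.
\item[(ii)] Moving a point of $\X$ by a transvection has the same effect on $\dd b_a$ as moving $a$ by the inverse transvection. Transversality in the variable $a$ therefore follows from positivity of $\Hess b_a$, which the geodesic symmetry provides.
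\end{itemize}
The last step, by the implicit function theorem and Ehresmann's theorem, is the same as in \cite{Dav}. Neither observation uses uniformity, so we obtain a more general statement.

\begin{thm}[Theorem \ref{thm:fibration}]
For any complete $\tau$-nearly geodesic immersion, the bases $\Base(\Pen_x)$ are the fibers of a smooth fiber bundle over $M$ whose total space is open in $\F_\tau$.
\end{thm}

Uniformity serves only to identify this total space with $\Omega^\tau_u$. For this we apply (i) once more, to a slowly moving flag, and find that $f_a$ grows linearly away from its critical point (Proposition \ref{prop:growth}). This needs no bound on the second fundamental form, see Remark \ref{rem:compact}.

\medskip

Several ideas here come from earlier work. The comparison of a flag with the opposite one is taken from \cite[Proposition 5.7]{Dav}. Observation (i) is the usual second order test for quasi-convexity. It says that certain subsets of $\F_\tau$ are nested along geodesics, and nestedness of this kind underlies the fitting flows of \cite{DavPencils}. Lemma \ref{lem:minima} is a weak form of classical facts about height functions on flag manifolds, for which see \cite{DKV}. We prove it directly.

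\subsection{Applications.}

Let $N$ be a closed connected manifold with fundamental group $\Gamma$. A representation $\rho:\Gamma\to G$ is \emph{$\tau$-nearly Fuchsian} if some $\rho$-equivariant immersion $u:\widetilde N\to\X$ is $\tau$-nearly geodesic. The linear growth estimate also shortens the proofs of \cite[Theorems 5.22, 7.8 and 7.11]{Dav}.

\begin{thm}[Theorem \ref{thm:Anosov} and Corollary \ref{cor:DoD}]
Suppose that $\dim N\geq2$ and that $\rho$ is $\tau$-nearly Fuchsian. Then $\rho$ is Anosov, $\Omega^\tau_u$ is one of the cocompact domains of discontinuity of Kapovich, Leeb and Porti, and its quotient is a fiber bundle over $N$ with fiber $\Base(\Pen_x)$.
\end{thm}

We do not need the connectedness of the limit cone or the Morse lemma, both of which are used in \cite{Dav}. The geometric structures of \cite[Section 8]{Dav} are obtained by applying this statement to totally geodesic examples and then deforming the representation. We do not revisit those two steps.

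\section{Symmetric spaces and Busemann functions.}
\label{sec:background}

In this section we set up notation and list the standard facts that we use. They can be found in \cite{Eberlein} and \cite{Helgason}.

\subsection{Flag manifolds.}

Let $G$ be a connected semi-simple Lie group with finite center and without compact factors. Its symmetric space $\X$ is a Hadamard manifold. Fix $o\in\X$, with stabilizer $K$ and Cartan decomposition $\mathfrak g=\mathfrak k\oplus\mathfrak p$, so that $T_o\X=\mathfrak p$. The group $K$ is compact and connected, and we give it a bi-invariant Riemannian metric. If $G$ is simple and center-free, $K$ acts faithfully and irreducibly on $\mathfrak p$.

Let $\mathfrak a\subset\mathfrak p$ be a maximal abelian subspace, $W$ the Weyl group, $\mathfrak a^+$ a closed Weyl chamber and $\Sph\mathfrak a^+$ its set of unit vectors. The $G$-orbit of any $\tw\in T\X$ meets $\mathfrak a^+$ in one point, the \emph{Cartan projection} $\Cartan(\tw)$. We fix $\tau\in\Sph\mathfrak a^+$ and set $\iota(\tau)=\Cartan(-\tau)$. A vector $\tw$ is \emph{$\tau$-regular} if $\langle\Cartan(\tw),\nu\rangle\neq0$ for all $\nu\in W\cdot\tau$. A pencil is $\tau$-regular if all its non-zero vectors are.

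For $a\in\bvis\X$ and $x\in\X$, let $\tv_{a,x}$ be the unit vector at $x$ directed towards $a$. Its Cartan projection, the \emph{type} of $a$, is independent of $x$. The points of type $\tau$ form a $G$-orbit $\F_\tau$, on which $K$ is already transitive. So $\F_\tau$ is a compact connected manifold, and $G$ is transitive on $\F_\tau\times\X$. The map $(a,x)\mapsto\tv_{a,x}$ is equivariant on this homogeneous space, hence smooth.

\subsection{Symmetries and transvections.}

For $x\in\X$, the \emph{geodesic symmetry} $s_x$ is the isometry fixing $x$ with differential $-\Id$. It maps $\F_\tau$ to $\F_{\iota(\tau)}$. For $\tw\in T_x\X$, the \emph{transvections} along $\tw$ form a one-parameter subgroup $(g_t)$ of $G$ such that $\ell(t)=g_t\cdot x$ is the geodesic with initial velocity $\tw$. In particular $\ell'(t)=g_t\cdot\tw$.

\subsection{Busemann functions.}

The \emph{Busemann function} of $a\in\bvis\X$ is the function $b_a$ on $\X$ with $b_a(o)=0$ and gradient $x\mapsto-\tv_{a,x}$. It is convex and $1$-Lipschitz, and it is affine on every flat whose boundary contains $a$. For an isometry $g$ the function $b_{g\cdot a}\circ g-b_a$ is constant, and it is zero if $g$ fixes $o$.

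\section{Height functions on flag manifolds.}

In this section we study the differential of $b_a$ as a function of $a$. To $\tw\in T_x\X$ we attach the \emph{height function}:
$$h_\tw:\F_\tau\to\R,\qquad h_\tw(a)=\dd b_a(\tw)=-\langle\tv_{a,x},\tw\rangle.$$
It depends smoothly on the pair $(\tw,a)$.

\begin{lem}
\label{lem:identities}
Let $a\in\F_\tau$ and $\tw\in T_x\X$. Let $(g_t)$ be the transvections along $\tw$, let $a'=s_x(a)$, and let $c$ be any smooth curve in $\X$ with $c'(0)=\tw$. Then:
\begin{align}
\frac{\dd}{\dd t}\Big|_{t=0}h_\tw(g_{-t}\cdot a)&=\Hess b_a(\tw,\tw),\label{eq:transvection}\\
(b_a\circ c)''(0)+(b_{a'}\circ c)''(0)&=2\Hess b_a(\tw,\tw).\label{eq:symmetry}
\end{align}
\end{lem}

\begin{proof}
Let $\ell(t)=g_t\cdot x$. We have $h_\tw(g_{-t}\cdot a)=\dd b_a(g_t\cdot\tw)=(b_a\circ\ell)'(t)$, which gives \eqref{eq:transvection}.

Since $\tv_{a',x}=-\tv_{a,x}$, the function $b_a+b_{a'}$ is critical at $x$. The left side of \eqref{eq:symmetry} is therefore unchanged if we replace $c$ by $\ell$. Up to a constant $b_{a'}(\ell(t))$ equals $b_a(\ell(-t))$, which gives \eqref{eq:symmetry}.
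\end{proof}

The next lemma is used only in Proposition \ref{prop:growth}.

\begin{lem}
\label{lem:minima}
If $h_\tw$ is not identically zero, it is negative at each of its local minima. In particular every height function has a zero.
\end{lem}

\begin{proof}
We may assume that $\tw\in\mathfrak p$ and that $G$ is center-free. Let $a$ be a local minimum and $\tv=-\tv_{a,o}$. The following function on $K$ has a local minimum at the identity $e$:
$$H(k)=\langle\Ad_k\tv,\tw\rangle=h_\tw(k\cdot a).$$
We show, for arbitrary $\tv,\tw\in\mathfrak p$, that this forces $H(e)<0$ or $H\equiv0$. Splitting $G$ into simple factors gives $K=\prod K_i$ and $H(k)=\sum H_i(k_i)$, where each $H_i$ has the same form and has a local minimum at the identity. The conclusion passes to sums, so we may take $G$ simple.

Let $U\subset K$ be an open ball centered at $e$ on which $H\geq H(e)$, and let $A$ be the mean of $\Ad_k|_{\mathfrak p}$ over $U$. As $U$ is invariant under inversion and conjugation, $A$ is self-adjoint and commutes with $K$. By irreducibility $A=\lambda\Id$. Here $\lambda<1$, because an orthogonal map other than $\Id$ has trace less than $\dim\mathfrak p$. The mean over $U$ of the non-negative function $H-H(e)$ is $(\lambda-1)H(e)$. Hence $H(e)\leq0$. If $H(e)=0$ then $H$ vanishes on $U$, and so on all of $K$ by analyticity.

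For the last assertion, apply the first one to the global minima of $h_\tw$ and of $h_{-\tw}=-h_\tw$, and use that $\F_\tau$ is connected.
\end{proof}

\section{Busemann functions along a nearly geodesic immersion.}

In this section $u:M\to\X$ is a $\tau$-nearly geodesic immersion. All geodesics of $M$ have unit speed.

\subsection{Monotonicity and transversality.}

We begin with the two observations from the introduction.

\begin{lem}
\label{lem:sign}
Let $\varphi:[0,T]\to\R$ be a $\mathcal C^1$ function whose derivative is positive at each zero of $\varphi$. If $\varphi(0)\geq0$, then $\varphi>0$ on $(0,T]$.
\end{lem}

\begin{proof}
The function is positive just after $0$. At its first zero in $(0,T]$ we would have $\varphi'\leq0$.
\end{proof}

By Definition \ref{defn:ng}, this lemma applies to $\varphi=(f_a\circ\eta)'$ for every geodesic $\eta$ of $M$ and every $a\in\F_\tau\cup\F_{\iota(\tau)}$.

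\begin{lem}
\label{lem:transverse}
Let $\tv\in TM$ be non-zero and $\tw=\dd u(\tv)$. At every zero $a$ of $h_\tw$:
\begin{equation}
\label{eq:ambient}
2\Hess b_a(\tw,\tw)>\Hess f_a(\tv,\tv)>0.
\end{equation}
Consequently $0$ is a regular value of $h_\tw$, and $\tw$ is $\tau$-regular.
\end{lem}

\begin{proof}
Let $\tw$ be based at $x\in\X$, and let $a'=s_x(a)\in\F_{\iota(\tau)}$. Both $\dd f_a(\tv)$ and $\dd f_{a'}(\tv)$ vanish, so $f_a$ and $f_{a'}$ have positive Hessian in the direction $\tv$. By \eqref{eq:symmetry}, applied to $c(t)=u(\exp(t\tv))$, these two Hessians add up to $2\Hess b_a(\tw,\tw)$. This proves \eqref{eq:ambient}, and then \eqref{eq:transvection} shows that $\dd_ah_\tw\neq0$.

If $\tw$ were not $\tau$-regular, some maximal flat tangent to $\tw$ would contain a ray from $x$ orthogonal to $\tw$ with endpoint $a\in\F_\tau$. Then $h_\tw(a)=0$, and $\Hess b_a(\tw,\tw)=0$ since $b_a$ is affine on this flat. This contradicts \eqref{eq:ambient}.
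\end{proof}

\subsection{Linear growth.}

When $u$ is uniformly nearly geodesic, Lemma \ref{lem:sign} still applies if the flag $a$ moves slowly with time. This gives the following estimate.

\begin{prop}
\label{prop:growth}
Suppose that $u$ is uniformly $\tau$-nearly geodesic. There is $\delta>0$ such that for every geodesic $\eta:[0,T]\to M$ and every $a\in\F_\tau$ with $(f_a\circ\eta)'(0)\geq0$:
$$f_a(\eta(T))-f_a(\eta(0))\geq\delta(T-1).$$
\end{prop}

\begin{proof}
By Lemma \ref{lem:sign}, $(f_a\circ\eta)'\geq0$ on $[0,T]$. So we may assume $T\geq1$, and it is enough to show that $(f_a\circ\eta)'(1)\geq\delta$, since this can then be applied to each subinterval $[t-1,t]$.

Fix $a_0\in\F_\tau$. By compactness there is $L>0$ such that $k\mapsto h_\tw(k\cdot a_0)$ is $L$-Lipschitz on $K$ for all unit vectors $\tw$ based within distance $1$ of $o$. Let $\epsilon$ be as in Definition \ref{defn:ng}, and let $U\subset K$ be the open ball of radius $\epsilon/L$ centered at $e$. Consider the compact set $Q$ of unit vectors $\tw\in T_o\X$ such that:
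$$h_\tw\geq0\ \text{ on }U\cdot a_0,\qquad\max_{a\in\F_\tau}\Hess b_a(\tw,\tw)\geq\frac\epsilon2.$$
For $\tw\in Q$ the function $h_\tw$ is not constant by \eqref{eq:transvection}, so $h_\tw(a_0)>0$ by Lemma \ref{lem:minima}. Choose $\delta>0$ such that $h_\tw(a_0)\geq\delta$ for all $\tw\in Q$.

\medskip

Now let $c=u\circ\eta$. After moving $u$ and $a$ by an element of $G$, we have $c(1)=o$ and $a=a_0$. Since $(f_a\circ\eta)'(1)=h_{c'(1)}(a_0)$, it remains to check that $c'(1)\in Q$. The second condition holds by \eqref{eq:ambient}, because $h_{c'(1)}$ has a zero.

For the first condition, let $k\in U$. Join $e$ to $k$ by a smooth path $(k_t)_{t\in[0,1]}$ of speed less than $\epsilon/L$, and set:
$$a_t=k_t\cdot a_0,\qquad\varphi(t)=h_{c'(t)}(a_t).$$
At a zero $t$ of $\varphi$ we have $\dd f_{a_t}(\eta'(t))=0$, and therefore:
$$\varphi'(t)=\Hess f_{a_t}(\eta'(t),\eta'(t))+\frac{\dd}{\dd s}\Big|_{s=t}h_{c'(t)}(a_s)>\epsilon-L\cdot\frac{\epsilon}{L}=0.$$
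As $\varphi(0)\geq0$, Lemma \ref{lem:sign} gives $h_{c'(1)}(k\cdot a_0)=\varphi(1)>0$.
\end{proof}

\begin{rem}
\label{rem:compact}
For the equivariant immersions of Section \ref{sec:applications}, the proposition follows from Lemma \ref{lem:sign} alone. Indeed the pairs $(a,\eta'(0))$ with $(f_a\circ\eta)'(0)\geq0$ form a compact set modulo $\Gamma$, on which $(f_a\circ\eta)'(1)$ is continuous and positive.

For general immersions, \cite[Lemma 5.11]{Dav} uses the compactness of the set of all pairs, formed by a unit vector and a value of the second fundamental form, that satisfy the uniform inequality. This compactness is not proved there, and it requires some care, since the inequality only involves flags orthogonal to the unit vector. The proof above avoids the question.
\end{rem}

\section{The fibered domain.}

In this section we prove Theorem \ref{thm:mainIntro}. Let $\Omega\subset\F_\tau$ be the set of $a$ for which $f_a$ has a critical point. Since $b_a$ has gradient $-\tv_{a,\cdot}$, a point $x$ is critical for $f_a$ exactly when $a\in\Base(\Pen_x)$. So $\Omega$ is the union of the bases of the tangent pencils.

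\begin{thm}
\label{thm:fibration}
Let $u$ be complete and $\tau$-nearly geodesic. For $a\in\Omega$ the function $f_a$ has a single critical point $\pi_u(a)$, which is its global minimum. The set $\Omega$ is open, and $\pi_u:\Omega\to M$ is a smooth fiber bundle with compact fibers $\Base(\Pen_x)$.
\end{thm}

\begin{proof}
Let $x$ be a critical point of $f_a$. By completeness any $y\neq x$ is the endpoint of a geodesic $\eta:[0,T]\to M$ starting at $x$. Lemma \ref{lem:sign} gives $(f_a\circ\eta)'>0$ on $(0,T]$. Hence $y$ is not critical and $f_a(y)>f_a(x)$. So $\pi_u$ is well defined, and its fibers are the bases.

\medskip

Choose coordinates $y_1,\dots,y_d$ near $x$, and for $p\in\F_\tau$ let:
$$\Phi(p,y)=\big(\partial_1f_p(y),\dots,\partial_df_p(y)\big)\in\R^d.$$
At the zero $(a,x)$ of $\Phi$, the partial differential $\partial_y\Phi$ is the Hessian of $f_a$, which is positive definite. By the implicit function theorem and the uniqueness of critical points, $\Omega$ contains a neighborhood of $a$ on which $\pi_u$ is smooth, and:
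$$\dd_a\pi_u=-(\partial_y\Phi)^{-1}\circ\partial_p\Phi.$$
A non-trivial linear combination of the components of $\Phi(\cdot,x)$ has the form $h_{\dd u(\tv)}$ with $\tv\neq0$. By Lemma \ref{lem:transverse} its differential at $a$ is non-zero. Hence $\partial_p\Phi$ is onto, and $\pi_u$ is a submersion.

\medskip

If $C\subset M$ is compact, then $\pi_u^{-1}(C)$ is the projection of the compact set $\{(p,y)\in\F_\tau\times C\mid\dd_yf_p=0\}$. So $\pi_u$ is proper. By Ehresmann's theorem \cite{Ehresmann}, a proper submersion to a connected manifold is a smooth fiber bundle.
\end{proof}

\begin{thm}
\label{thm:main}
Let $u$ be complete and uniformly $\tau$-nearly geodesic. Then $\Omega^\tau_u=\Omega$. In particular $\Omega_u^\tau$ is open, and $\pi_u:\Omega^\tau_u\to M$ is a smooth fiber bundle whose fiber over $x$ is the base of the $\tau$-regular pencil $\Pen_x$.
\end{thm}

\begin{proof}
If $f_a$ is proper and bounded from below, it has a minimum, so $a\in\Omega$. Conversely let $a\in\Omega$. Proposition \ref{prop:growth}, applied to minimizing geodesics from $\pi_u(a)$, gives for all $y\in M$:
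\begin{equation}
\label{eq:growth}
f_a(y)\geq f_a(\pi_u(a))+\delta\big(d_M(\pi_u(a),y)-1\big).
\end{equation}
Closed balls of $M$ are compact, so $a\in\Omega^\tau_u$. The other assertions are contained in Theorem \ref{thm:fibration} and Lemma \ref{lem:transverse}.
\end{proof}

This completes the proof of Theorem \ref{thm:mainIntro}.

\section{Applications.}
\label{sec:applications}

In this section we derive the properties of nearly Fuchsian representations from Proposition \ref{prop:growth}. Throughout, $u$ is complete and uniformly $\tau$-nearly geodesic. By compactness, this holds for every $\tau$-nearly geodesic immersion $u:\widetilde N\to\X$ that is equivariant for a representation $\rho$ of the fundamental group $\Gamma$ of a closed connected manifold $N$.

\subsection{The Anosov property.}

For $p,q\in\X$ let $\da(p,q)=\Cartan(\exp_p^{-1}q)\in\mathfrak a^+$. This vector depends continuously on $(p,q)$ and has length $d_\X(p,q)$.

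\begin{prop}
\label{prop:undistorted}
For distinct $x,y\in M$ and $\nu\in W\cdot\tau$, the number $\langle\da(u(x),u(y)),\nu\rangle$ is non-zero, and its absolute value is at least $\delta(d_M(x,y)-1)$. In particular $u$ is injective and is a quasi-isometric embedding.
\end{prop}

For orbits of groups, a bound of this kind is the undistortion condition of Davalo and Riestenberg \cite{DR}.

\begin{proof}
We may assume that $u(x)=o$ and $u(y)=\exp(Z)\cdot o$ with $Z\in\mathfrak a^+$. Let $a\in\F_\tau$ and $a'\in\F_{\iota(\tau)}$ be the endpoints of the directions $\nu$ and $-\nu$ of the flat $\exp(\mathfrak a)\cdot o$. Then $|f_a(y)-f_a(x)|=|\langle Z,\nu\rangle|$, and $\dd f_{a'}=-\dd f_a$ at both $x$ and $y$.

Let $\eta:[0,T]\to M$ be a minimizing geodesic from $x$ to $y$. If $(f_a\circ\eta)'(0)<0$, Lemma \ref{lem:sign} applied to $(f_{a'}\circ\eta)'$ shows that $(f_a\circ\eta)'(T)<0$. After reversing $\eta$ if necessary, we thus have $(f_a\circ\eta)'(0)\geq0$. Lemma \ref{lem:sign} and Proposition \ref{prop:growth} now give the two bounds. The last assertion follows because $u$ is $1$-Lipschitz.
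\end{proof}

Let $\Delta$ be the set of simple roots and $|\cdot|$ a word length on $\Gamma$. As in \cite{Dav}, following \cite{KLP17,BPS}, we say that $\rho$ is \emph{$\Theta$-Anosov} for a non-empty $\Theta\subset\Delta$ if there are $c_1,c_2>0$ such that $\alpha(\da(o,\rho(\gamma)\cdot o))\geq c_1|\gamma|-c_2$ for all $\alpha\in\Theta$ and $\gamma\in\Gamma$.

Suppose that $\dim M\geq2$. The pairs of distinct points of $M$ then form a connected set. By Proposition \ref{prop:undistorted}, all the vectors $\da(u(x),u(y))$ with $x\neq y$ lie in one component $\mathcal C$ of $\mathfrak a\setminus\bigcup_{\nu\in W\cdot\tau}\nu^\perp$. This component is an open convex cone. Let $\sigma=\mathcal C\cap\Sph\mathfrak a^+$, and let $\Theta$ be the set of simple roots that have no zero on $\sigma$.

\begin{thm}
\label{thm:Anosov}
Let $\rho$ be $\tau$-nearly Fuchsian, with $\dim N\geq2$. There is $\tau_0\in\sigma$ on which all the roots of $\Delta\setminus\Theta$ vanish. The set $\Theta$ is non-empty, and $\rho$ is $\Theta$-Anosov.
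\end{thm}

\begin{proof}
We find $\tau_0$ by averaging, as in \cite[Lemma 5.21]{Dav}. The reflection in a root of $\Delta\setminus\Theta$ fixes a point of $\mathcal C$, so it preserves $\mathcal C$. Let $W_0$ be the group generated by these reflections, and let $Z_0$ be the mean of the $W_0$-orbit of a point of $\sigma$. Then $Z_0\in\mathcal C$, so $Z_0\neq0$. All the roots of $\Delta\setminus\Theta$ vanish on $Z_0$, hence $\Theta\neq\emptyset$. Since $W_0$ sends each root of $\Theta$ to a positive root, $Z_0\in\mathfrak a^+$. We take $\tau_0=Z_0/|Z_0|$.

If $d_M(x,y)\geq2$, Proposition \ref{prop:undistorted} places $\da(u(x),u(y))/d_M(x,y)$ in the compact set:
\begin{equation}
\label{eq:compact}
\big\{Z\in\mathcal C\cap\mathfrak a^+\ \big|\ |Z|\leq1,\ |\langle Z,\nu\rangle|\geq\delta/2\text{ for all }\nu\in W\cdot\tau\big\}.
\end{equation}
Each root of $\Theta$ has a positive lower bound on this set. Since the orbit maps $\Gamma\to\widetilde N$ are quasi-isometries, $\rho$ is $\Theta$-Anosov.
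\end{proof}

\subsection{Metric thickenings.}

Any point and any closed Weyl chamber of $\bvis\X$ lie in the boundary of a common maximal flat. The \emph{Tits angle} $\Tangle(a,\xi)$ is the Euclidean angle between $a$ and $\xi$ in a flat whose boundary contains both. As $b_a$ is $1$-Lipschitz and affine on this flat, every unit speed ray $r$ ending at $\xi$ satisfies:
\begin{equation}
\label{eq:slope}
\lim_{t\to+\infty}\frac{b_a(r(t))}{t}=-\cos\Tangle(a,\xi).
\end{equation}
The \emph{thickening} of $\xi$ is $\Thick(\xi)=\{a\in\F_\tau\mid\Tangle(a,\xi)\leq\pi/2\}$. Let $\Lambda$ be the set of accumulation points of $u(M)$ in $\bvis\X$.

\begin{thm}
\label{thm:thickening}
The complement of $\Omega^\tau_u$ in $\F_\tau$ is $\bigcup_{\xi\in\Lambda}\Thick(\xi)$.
\end{thm}

No group action is assumed here. For orbits of undistorted groups, a description of this kind is given in \cite{DR}. The first half of the proof follows \cite[Theorem 7.11]{Dav}, and the second half replaces the use of the Morse lemma there.

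\begin{proof}
Let $a\in\F_\tau\setminus\Omega^\tau_u$. Then $f_a$ is bounded from above along a divergent sequence $(y_n)$. By Proposition \ref{prop:undistorted}, a subsequence of $(u(y_n))$ converges to some $\xi\in\Lambda$. The convex function $b_a$ is uniformly bounded from above on the segments $[o,u(y_n)]$, hence on the ray from $o$ to $\xi$. By \eqref{eq:slope}, $a\in\Thick(\xi)$.

\medskip

Now let $a\in\Omega^\tau_u$, and suppose that $u(y_n)\to\xi\in\Lambda$. Write $u(y_n)=k_n\exp(t_nZ_n)\cdot o$ with $k_n\in K$, $Z_n\in\Sph\mathfrak a^+$ and $t_n\to+\infty$. Along a subsequence $k_n\to k$ and $Z_n\to Z$, so the ray $r(t)=k\exp(tZ)\cdot o$ ends at $\xi$. The flags $a_n=k_nk^{-1}\cdot a$ converge to $a$. They eventually lie in $\Omega^\tau_u$, and $\pi_u(a_n)\to\pi_u(a)$. Since $u$ and the Busemann functions are $1$-Lipschitz, \eqref{eq:growth} gives:
$$\delta t_n-O(1)\leq f_{a_n}(y_n)=b_a\big(k\exp(t_nZ_n)\cdot o\big)\leq b_a(r(t_n))+t_n|Z_n-Z|.$$
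Dividing by $t_n$ and using \eqref{eq:slope}, we get $\cos\Tangle(a,\xi)\leq-\delta$. Hence $a\notin\Thick(\xi)$.
\end{proof}

Let $\rho$, $\Theta$ and $\tau_0$ be as in Theorem \ref{thm:Anosov}. Then $\Lambda$ is also the accumulation set of any orbit of $\rho(\Gamma)$. The \emph{limit set} of $\rho$ in $\F_{\tau_0}$ consists of the points of type $\tau_0$ that share a closed Weyl chamber with a point of $\Lambda$. The domain $\Omega_\rho^{(\tau,\tau_0)}$ of Kapovich, Leeb and Porti \cite{KLP18} is obtained by removing from $\F_\tau$ the thickenings of all points of this limit set.

\begin{cor}
\label{cor:DoD}
In this situation $\Omega^\tau_u=\Omega_\rho^{(\tau,\tau_0)}$. The action of $\Gamma$ on this domain is free, properly discontinuous and cocompact, and the quotient is a fiber bundle over $N$ with fiber $\Base(\Pen_x)$.
\end{cor}

\begin{proof}
Let $\xi\in\Lambda$. Since the set \eqref{eq:compact} is compact, the type $Z$ of $\xi$ lies in $\sigma$. Let $\xi_0$ be the point of type $\tau_0$ in a closed chamber containing $\xi$. Given $a\in\F_\tau$, choose a maximal flat whose boundary contains $a$ and this chamber. The cosines of $\Tangle(a,\xi)$ and $\Tangle(a,\xi_0)$ are then $\langle Z,\nu\rangle$ and $\langle\tau_0,\nu\rangle$ for the same $\nu\in W\cdot\tau$. They have the same sign because $Z,\tau_0\in\mathcal C$. So $\Thick(\xi)=\Thick(\xi_0)$, as in \cite[Lemma 7.9]{Dav}, and Theorem \ref{thm:thickening} gives the equality of the domains.

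The other assertions hold because $\pi_u$ is an equivariant fiber bundle with compact fibers over $\widetilde N$, where $\Gamma$ acts freely, properly discontinuously and cocompactly.
\end{proof}

\end{document}
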